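\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsfonts,amsthm,amsmath,a4}

\newtheorem{ThmIntro}{Theorem}
\newtheorem{CorIntro}[ThmIntro]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lk}{\textnormal{Lk}}
\newcommand{\pr}{\textnormal{pr}}
\newcommand{\Diam}{\textnormal{Diam}}
\newcommand{\bpr}{\noindent \textbf{Proof}: ~}
\newcommand{\epr}{~$\blacksquare$\medskip}

\title{Linear property~A, $L^p$-compression and $L^p$-distortion for
two-dimensional CAT(0) complexes.}
\author{Claude}
\date{Autonomous unpublished manuscript}

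\begin{document}
\baselineskip=16pt
\maketitle

\begin{abstract}
We prove that a two-dimensional piecewise Euclidean CAT(0) complex with
finitely many angles has random partitions with linear control at every
scale. No arithmetic assumption is made on the angles. It follows that
every group acting geometrically on a piecewise Euclidean CAT(0)
$2$-complex has Property~A with linear profile and has $L^p$-compression
rate~$1$. For $1<p<\infty$ we determine exactly which compressions these
groups can achieve. We also construct a CAT(0) $2$-complex with bounded
geometry, but with infinitely many angles, whose profile is not linear.
\medskip

\noindent{\sl Mathematics Subject Classification:} Primary 20F67;
Secondary 46B85, 51F30.

\noindent{\sl Key words and Phrases:} CAT(0) complexes, Property~A,
uniform embeddings, compression, random partitions.
\end{abstract}

\tableofcontents

\section{Introduction}

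Yu's Property~A \cite{Yu} is a version of amenability for metric spaces
which produces uniform embeddings into Hilbert space. Tessera \cite{T1}
made it quantitative. A metric measure space $X$ has \emph{Property
$A(J,p)$} if for each $n\in\N$ there are functions $\psi_{n,x}\in L^p(X)$,
$x\in X$, with $\psi_{n,x}$ supported in $B(x,n)$ and
$$\|\psi_{n,x}\|_p\geq J(n),\qquad \|\psi_{n,x}-\psi_{n,y}\|_p\leq d(x,y).$$
A linear profile, $J(t)=ct$, gives embeddings into $L^p$ as good as those
of a regular tree. It is shown in \cite{T1} that homogeneous Riemannian
manifolds have linear profile. It is natural to ask whether non-positive
curvature together with a cocompact group can replace homogeneity.

Several cases are known. Finite-dimensional CAT(0) cube complexes have
Hilbert compression rate~$1$ \cite{CN}. A linear profile follows from
finite Assouad--Nagata dimension, which holds for Euclidean buildings
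\cite{LS}, for planes and $3$-dimensional Hadamard manifolds \cite{FP,JL},
and for $2$-dimensional systolic complexes \cite{BCGO}. The latter are the
CAT(0) complexes made of equilateral triangles, for which Property~A had
been obtained in \cite{HO}. Very recently, Property~A was proved for all
CAT(0) groups \cite{Iso}. To our knowledge, however, the compression of a
general CAT(0) group was not known even in dimension~$2$. In this paper we
settle the case of $2$-complexes.

Throughout, a \emph{CAT(0) $2$-complex} is a proper CAT(0) space which is
a locally finite simplicial complex glued from Euclidean triangles and
segments. It has \emph{finitely many angles} if the angles of its
triangles form a finite set. This holds whenever a group acts cocompactly
by cellular isometries, and polygonal complexes are included after
subdivision. A \emph{geometric} action is a proper cocompact action by
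cellular isometries. Groups carry a word metric, and discrete spaces carry
the counting measure.

\subsection*{Random partitions and linear Property~A}

We use the following notion, which goes back to Bartal \cite{Ba}.

\begin{defn}\label{decdef}
A metric space $X$ is \emph{$C$-decomposable} if for every finite subset
$F$ and every $R>0$, there is a random partition of $F$ into sets of
diameter at most $R$ such that any two points $x,y\in F$ are separated
with probability at most $Cd(x,y)/R$.
\end{defn}

Here is our main result.

\begin{ThmIntro}\label{main}\textnormal{(see Section~\ref{partsection})}
A CAT(0) $2$-complex with finitely many angles is $C$-decomposable, where
$C$ depends only on the set of angles.
\end{ThmIntro}

Note that $C$ depends neither on the sizes of the triangles nor on the
number of triangles at a vertex.

\begin{CorIntro}\label{corA}\textnormal{(see Section~\ref{appsection})}
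Let $X$ be a CAT(0) $2$-complex with finitely many angles. Every uniformly
discrete subset of $X$, and every group acting geometrically on $X$, has
Property $A(J,p)$ for all $1\leq p<\infty$, with $J(t)=ct$ for some $c>0$.
\end{CorIntro}

\subsection*{Compression and distortion}

The compression of a Lipschitz map $\varphi:G\to L^p$ is
$\rho_\varphi(t)=\inf_{d(x,y)\geq t}\|\varphi(x)-\varphi(y)\|_p$. We write
$f\preceq\rho$ if $f(t)\leq C\rho(Ct)+C$ for some $C$. The compression
rate $R_p(G)$ of \cite{GK} is the supremum of all $a$ such that
$t^a\preceq\rho_\varphi$ for some $\varphi$. Set $q=\max(2,p)$.

\begin{CorIntro}\label{corcomp}
Let $G$ be an infinite group acting geometrically on a CAT(0) $2$-complex,
let $1\leq p<\infty$, and let $f:\R_+\to\R_+$ be non-decreasing. If
\begin{equation}\tag{$C_q$}
\int_1^\infty\left(\frac{f(t)}{t}\right)^q\frac{dt}{t}<\infty,
\end{equation}
then there is a Lipschitz map $\varphi:G\to L^p$ with
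$f\preceq\rho_\varphi$. In particular $R_p(G)=1$. If $p>1$ and $G$ is not
virtually abelian, then Condition $(C_q)$ is also necessary.
\end{CorIntro}

Let $c_p(F)$ denote the least distortion of an embedding of $F$ into
$L^p$.

\begin{CorIntro}\label{cordist}
Let $X$ be a CAT(0) $2$-complex with finitely many angles. Then $X$ has
Markov type~$2$, and every finite subset $F$ with $|F|\geq2$ satisfies
$c_p(F)\leq C(\log|F|)^{1/q}$. If distinct points of $F$ are at distance
at least $1$, then also $c_p(F)\leq C(\log(2+\Diam F))^{1/q}$.
\end{CorIntro}

\subsection*{Optimality of the assumption on angles}

Some assumption on $X$ is needed. Building on work of Kondo, Fukaya and
Matsuka constructed proper CAT(0) $2$-complexes that do not uniformly
embed into Hilbert space (see the introduction of \cite{BCGO}). One might
expect bounded geometry to suffice. Here this means that $X$ has a net
whose balls of any given radius have uniformly bounded cardinality. It
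does not suffice.

\begin{ThmIntro}\label{example}\textnormal{(see Section~\ref{exsection})}
There is a CAT(0) $2$-complex with bounded geometry whose nets do not have
Property $A(J,p)$ for any $p$ and any linear $J$. In particular it is not
decomposable and has infinite Assouad--Nagata dimension.
\end{ThmIntro}

Two questions are left open. Our argument uses dimension~$2$ in an
essential way and says nothing about complexes of higher dimension. Also,
decomposability follows from finite Assouad--Nagata dimension \cite{NS},
and we do not prove that the complexes of Theorem~\ref{main} have this
stronger property.

\subsection*{Idea of the proof}

Project a small ball radially to a sphere centered at a base point. The
image is a tree, which may have exponentially many branches. From each
branch point, a geodesic of the $1$-skeleton descends, almost radially,
until it meets the radial geodesic of a point in one of the branches. We
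say that the branch point \emph{catches} that point. With finitely many
angles, two almost parallel geodesics of the $1$-skeleton cannot cross,
and so two points cannot catch each other. This allows us to prune the
tree down to an arc, consistently for nearby balls.

If the arc is long, we choose a random point on it. If it is short, we
take its midpoint, which moves slowly with the center of the ball. The
result is a random map which divides distances by~$4$ on average, outside
an event of small probability. We iterate it at the scales
$R,R/2,R/4,\dots$ The use of a random radius and random priorities to make
stable choices is borrowed from \cite{CKR}.

\subsection*{Organization of the paper}

\begin{itemize}
\item Section~\ref{prelim} collects facts about links.
\item Section~\ref{geomsection} is the geometric core of the paper. It
proves the two properties of catching mentioned above.
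\item Theorem~\ref{main} is proved in Section~\ref{partsection}, and its
corollaries in Section~\ref{appsection}.
\item Section~\ref{exsection} contains the construction for
Theorem~\ref{example}.
\end{itemize}

\section{Some preliminaries about CAT(0) $2$-complexes}\label{prelim}

Our reference for CAT(0) geometry is \cite{BH}. Until the end of
Section~\ref{partsection}, $X$ is a CAT(0) $2$-complex with finitely many
angles. Let $\Theta$ be the finite set consisting of these angles and of
$\pi$. Fix $0<\eps<1/100$ such that
\begin{equation}\label{gap}
\begin{array}{l}
\text{every element of $\Theta$ is larger than $20\eps$, and}\\
\text{every sum of elements of $\Theta$ within $20\eps$ of $\pi$ is equal
to $\pi$.}
\end{array}
\end{equation}
Fix a base point $o$ and write $|x|=d(o,x)$. Balls are closed. We will
often use the following three facts.
\begin{itemize}
\item The angles of a geodesic triangle add up to at most $\pi$.
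\item If $\angle_w(x,o)\geq\pi/2$, then $|z|>|w|$ for all $z\in(w,x]$.
\item If $\angle_w(x,o)\leq\eps$, then the derivative of $|\cdot|$ along
$[w,x]$ at $w$ is at most $-\cos\eps$.
\end{itemize}

The link $\Lk(w)$ of a point $w\in X$ is a finite metric graph, whose
distance we denote by $d_w$. Its vertices are the directions along edges
of $X$, and its edges have lengths in $\Theta$. If $w$ is interior to a
triangle, the link is a circle of length $2\pi$ without vertices. Every
essential loop in a link has length at least $2\pi$. By (\ref{gap}),
distinct vertices of a link are more than $20\eps$ apart. A path in a
graph is \emph{reduced} if it does not backtrack, and each homotopy class
of paths contains a unique reduced path.

The map $\log_w:X\setminus\{w\}\to\Lk(w)$ sends $x$ to the direction of
$[w,x]$, so that $\angle_w(x,y)=\min(\pi,d_w(\log_wx,\log_wy))$. It is a
homotopy equivalence, since geodesics through $w$ retract
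$X\setminus\{w\}$ onto a small sphere around $w$.

\begin{lem}\label{loglength}
Let $P$ be a piecewise geodesic path avoiding $w$, whose angles at the
corners are $\pi-\tau_1,\dots,\pi-\tau_m$. Then $\log_wP$ has length at
most $\pi+\sum\tau_i$. Its length is also at most
$\textnormal{length}(P)/d(w,P)$.
\end{lem}

\bpr Subdivide $P$ into $n$ short geodesic segments and consider the
comparison triangles that they span with $w$. All their angles add up to
$n\pi$. The angles at the $n-1$ interior subdivision points add up to at
least $(n-1)\pi-\sum\tau_i$. So the angles at $w$ add up to at most
$\pi+\sum\tau_i$. The second bound follows by estimating each comparison
angle at $w$ separately.\epr

\begin{lem}\label{disc}
Let $\gamma\subset\Lk(w)$ be an embedded circle or arc, and let $D$ be the
cone of small radius over $\gamma$, which is a disc in $X$. If $w'\in
D\setminus\partial D$, then $\partial D$ is essential in
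$X\setminus\{w'\}$.
\end{lem}

\bpr As $X$ is $2$-dimensional, $D$ defines a non-zero class in
$H_2(X,X\setminus\{w'\})$. As $X$ is contractible, the boundary map to
$H_1(X\setminus\{w'\})$ is injective.\epr

\section{How spheres branch}\label{geomsection}

In this section we fix $s,R>0$ and a ball $B$ with center $b$ such that
\begin{equation}\label{ball}
\Diam B\leq\eps R,\qquad d(o,B)\geq s+R.
\end{equation}
Let $Y$ be the sphere $\{|x|=s\}$, and let $\pr:\{|x|\geq s\}\to Y$ be the
radial projection. It is the nearest point projection to a ball, hence it
is $1$-Lipschitz. By Lemma~\ref{loglength},
\begin{equation}\label{small}
\angle_w(y,y')\leq\eps\qquad\text{whenever $y,y'\in B$ and $|w|\leq s$.}
\end{equation}

\subsection{The projection of a small ball is a tree}

The function $|\cdot|^2$ is strictly convex. So $Y$ meets each edge in at
most two points, and each triangle in finitely many points and convex
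arcs. Thus $Y$ is a finite graph with rectifiable edges.

\begin{lem}\label{tree}
The set $T=\pr(B)$ is a compact tree. For $y,y'\in B$, the arc of $T$
joining $\pr(y)$ to $\pr(y')$ has length at most $d(y,y')$.
\end{lem}

\bpr Since $B$ is convex, $\pr|_B$ lifts to the universal cover of a
component of $Y$, and the image of the lift is a compact tree. We must
show that this tree injects into $Y$. In other words, if
$\pr(y)=\pr(y')=q$, then the loop $\pr([y,y'])$ should be null-homotopic.
For $x\in[y,y']$ we have $\angle_q(x,o)\geq\pi-\eps$ by (\ref{small}), so
$[q,x]$ lies in the domain of $\pr$. Contract $[y,y']$ to $q$ along these
segments and project. This is a null-homotopy fixing the base point. The
last assertion holds because $\pr$ is $1$-Lipschitz.\epr

\subsection{Transport along the $1$-skeleton}

For $y\in B$, let $P_y$ be the path $[b,y]\cup[y,o]$. If $P$ and $P'$ are
paths from $b$ to $o$ avoiding $w$, we write $P\sim_wP'$ when they are
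homotopic in $X\setminus\{w\}$ relative to their endpoints. This is an
open condition on $w$. We call $P$ \emph{taut at $w$} if $\log_wP$ has
length at most $\pi+4\eps$. If $|w|\leq s$ and $w\notin P_y$, then
$\log_wP_y$ has length at most $\pi+\eps$ by Lemma~\ref{loglength}.

\begin{lem}\label{transport}
Let $P,P'$ be taut at $w$. Assume that $\Lk(w)$ has vertices $e^+,e^-$
with
$$d_w(e^+,e^-)\geq\pi,\qquad d_w(e^+,\log_wb)\leq2\eps,\qquad
d_w(e^-,\log_wo)\leq\eps.$$
Then for every $w'$ close enough to $w$ in the direction $e^+$ or $e^-$,
we have $P\sim_wP'$ if and only if $P\sim_{w'}P'$.
\end{lem}

\bpr One implication is openness. Assume that $P\not\sim_wP'$. Extend
$\log_wP$ and $\log_wP'$ by shortest arcs to paths from $e^+$ to $e^-$,
and reduce them. We get two distinct edge paths with lengths in
$[\pi,\pi+7\eps]$. By (\ref{gap}) both have length $\pi$. They are
geodesics, and geodesics of length less than $\pi$ in a link are unique.
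So together they form an embedded circle through $e^+$ and $e^-$.

Outside a small open ball around $w$, the loop formed by $P$ and $P'$ is
freely homotopic to the boundary of the cone over this circle. By
Lemma~\ref{disc}, it is essential in $X\setminus\{w'\}$.\epr

\subsection{Catching}

\begin{defn}
Let $q,q'$ be distinct points of $Y$. We say that $q$ \emph{catches} $q'$
if there is $z\in[o,q']$ such that $[q,z]$ lies in the $1$-skeleton of $X$
and $\angle_w(z,o)\leq\eps$ for every $w\in[q,z)$.
\end{defn}

This relation does not depend on $B$. The function $|\cdot|$ strictly
decreases along $[q,z]$. If $q=\pr(y)$ with $y\in B$, then
$\angle_q(y,z)\geq\pi-\eps$, and therefore
\begin{equation}\label{up}
\angle_w(q,x)\leq\eps\qquad\text{for all $w\in(q,z]$ and $x\in[q,y]$.}
\end{equation}

\begin{prop}\label{catch}
Let $q\in T$, and let $q_1,q_2,q_3$ lie in three distinct components of
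$T\setminus\{q\}$. Then $q$ catches one of the $q_i$.
\end{prop}

\bpr Choose $y_i\in B$ with $\pr(y_i)=q_i$, and put $P_i=P_{y_i}$. Let $S$
be the set of points $w\notin P_1\cup P_2\cup P_3$ such that $|w|\leq s$
and $P_i\not\sim_wP_j$ for all $i\neq j$. It is closed in the complement
of the three paths.

\medskip\noindent{\it Step 1: $q\in S$.} The space $X\setminus\{q\}$ is
the union of the open sets $V=\{x,\;q\notin[o,x]\}$ and $W=\{|x|>s\}$.
Consider the composition
$$H_1(X\setminus\{q\})\to H_1(X\setminus\{q\},V)\simeq H_1(W,W\cap V)
\stackrel{\pr}{\longrightarrow}H_1(Y,Y\setminus\{q\}).$$
The segments $[o,y_i]$ lie in $V$. So the loop formed by $P_i$ and $P_j$
is sent to the class of a path in $T$ from $q_j$ to $q_i$. This class is
non-zero, since $q$ is interior to the arc of $T$ joining these two
points.

\medskip\noindent{\it Step 2: the link of a point $w\in S$.} Reducing the
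paths $\log_wP_i$ gives three distinct paths from $\log_wb$ to $\log_wo$,
each of length at most $\pi+\eps$. Any two of them form an essential loop.
So neither is an initial part of the other, and their common initial part
has length at most $\eps$. Either $\log_wb$ is a vertex, or two of the
paths start in the same direction and then separate at a vertex. In both
cases there is a vertex $e^+(w)$ within $\eps$ of $\log_wb$. Likewise
there is a vertex $e^-(w)$ within $\eps$ of $\log_wo$. Both are unique. In
particular, $w$ lies in the $1$-skeleton.

Moving the endpoints to these vertices, we get three distinct reduced edge
paths from $e^+(w)$ to $e^-(w)$. Each has length at most $\pi+3\eps$, and
any two have total length at least $2\pi$. By (\ref{gap}), they all have
length $\pi$. It follows that $d_w(e^+(w),e^-(w))=\pi$. By
Lemma~\ref{transport}, $S$ contains a short segment leaving $w$ in the
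direction $e^-(w)$.

\medskip\noindent{\it Step 3: descending.} Suppose that a geodesic of the
$1$-skeleton leaves $w\in S$ in the direction $e^-(w)$ and reaches $w'\in
S$. Then $\angle_w(b,w')\geq\pi-\eps$, hence $\angle_{w'}(b,w)\leq\eps$.
So $\log_{w'}w=e^+(w')$, and continuing in the direction $e^-(w')$
prolongs the geodesic.

Let $[q,z)$ be a maximal geodesic in $S$ which leaves each of its points
$w$ in the direction $e^-(w)$. It is non-trivial by Step~2. It has finite
length, because $|\cdot|$ decreases along it at rate at least $\cos\eps$.
If $z$ lay on none of the $P_i$, then $z\in S$, and we could prolong the
geodesic. Hence $z\in P_i$ for some $i$. Since $|z|<s$, we have
$z\in[o,q_i]$.\epr

\begin{prop}\label{nomutual}
Two points of $T$ cannot catch each other.
\end{prop}

\bpr Assume that $q=\pr(y)$ and $q'=\pr(y')$ do, where $y,y'\in B$. Let
$L=[q,z]$ and $L'=[q',z']$ be the corresponding segments, so that
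$z\in[o,q']$ and $z'\in[o,q]$. After shortening them, we can assume that
$z$ is the first point of $L$ on $[o,q']$, and that $z'$ is the first
point of $L'$ on $[o,q]$.

The two segments are disjoint. Otherwise, let $v$ be their common point
farthest from $o$. It differs from $q$ and $q'$, and $\log_vq$, $\log_vq'$
are distinct vertices of $\Lk(v)$. By (\ref{small}) and (\ref{up}) they
are at most $3\eps$ apart, which is impossible.

By symmetry, assume that $|z'|\leq|z|$. Then $z\neq o$, for otherwise
$z=z'$. Moreover $L'$ avoids $[z,o]$: if it contained a point $w$ of this
segment, it would contain $[q',w]$, hence $z$. In particular
$z'\notin[o,q']$. So the path
$$P=[b,y]\cup[y,q]\cup[q,z]\cup[z,o]$$
avoids $L'$. Its angle at $q$ is at least $\pi-\eps$. Its angle at $z$ is
at least $\pi-2\eps$, because $\angle_z(y',o)=\pi$ and
$\angle_z(q,y')\leq2\eps$. By Lemma~\ref{loglength}, $P$ is taut at every
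point of $L'$. We now prove three incompatible statements.

\medskip\noindent{\it (a) $P\sim_wP_y$ for every $w\in(q',z')$.} The two
paths differ by the triangle with vertices $q,z,o$. Contracting it
radially to $o$ shows that $P\sim_{q'}P_y$, so (a) holds near $q'$. At
every $w\in(q',z')$, Lemma~\ref{transport} applies with $e^+=\log_wq'$ and
$e^-=\log_wz'$, by (\ref{small}) and (\ref{up}). Hence (a) holds on the
whole open segment.

\medskip\noindent{\it (b) $P\sim_wP_{y'}$ for $w$ near $z'$.} The two
paths differ by the polygon with vertices $b,y,q,z,y'$. Every point $x\neq
z$ of this polygon satisfies $\angle_z(x,y')\leq3\eps$, hence
$\angle_z(x,o)>\pi/2$. So $|\cdot|>|z|\geq|z'|$ on $(z,x]$. Contracting
the polygon to $z$ along geodesics therefore avoids $z'$. Thus
$P\sim_{z'}P_{y'}$, and (b) follows by openness.

\medskip\noindent{\it (c) $P_y\not\sim_wP_{y'}$ for $w\in(q',z')$ near
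$z'$.} We work in $\Lk(z')$. Let $e$, $\xi$ and $\zeta$ be the directions
of $q'$, $y$ and $o$. Then $e$ is a vertex, $d_{z'}(\xi,e)\leq2\eps$, and
$d_{z'}(\xi,\zeta)\geq\pi$. Also $\xi\neq e$, since $z'$ is the first
point of $L'$ on $[o,q]$. So $\xi$ is interior to an edge $\sigma$ issuing
from $e$.

Let $\mu$ be the reduced form of $\log_{z'}[q',o]$. It goes from $e$ to
$\zeta$ and has length between $\pi-2\eps$ and $\pi$. If it started along
$\sigma$, it would pass through $\xi$, giving $d_{z'}(\xi,\zeta)<\pi$.
Hence the short arc from $\xi$ to $e$, followed by $\mu$, is a reduced
path $\gamma$. It is shorter than $2\pi$, so it is an embedded arc, and
$e$ is an interior point of it.

The loop formed by $P_y$ and $P_{y'}$ meets a small ball around $z'$ in
the two radii with directions $\xi$ and $\zeta$. Push the rest of the loop
radially to the boundary of this ball. The part
$[y,b]\cup[b,y']\cup[y',q']$ lands within $3\eps$ of $e$, so the loop
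becomes homotopic to the boundary of the cone over $\gamma$. Now (c)
follows from Lemma~\ref{disc}.\epr

\section{Construction of random partitions}\label{partsection}

\subsection{Pruning a tree to an arc}

Fix $s,R>0$ and put $u=\eps R/20$. Let $x$ satisfy $|x|\geq s+2R$. Then
$B(x,10u)$ satisfies (\ref{ball}). For $0\leq r\leq10u$, set
$$T_x(r)=\pr(B(x,r)).$$
By Lemma~\ref{tree}, these are nested compact trees in $Y$, in which every
arc has length at most $20u$.

Let $T_1\subset T_2$ be non-empty compact subtrees of $T_x(10u)$. A
\emph{branch} of $T_2$ at a point $q\in T_2$ is a component of
$T_2\setminus\{q\}$. We call it \emph{dead} if $q$ catches all its points.
Let $O(T_1,T_2)$ be what remains of $T_2$ after removing all dead branches
at all points of $T_1$.

\begin{lem}\label{core}
The set $O(T_1,T_2)$ is a non-empty compact subtree, and its intersection
with $T_1$ is an arc, a point, or empty. If $T_1'\subset T_1\subset
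T_2\subset T_2'$, then $O(T_1,T_2)\subset O(T_1',T_2')$.
\end{lem}

\bpr The complement of a branch is a compact subtree. If the complements
of two dead branches, at $q$ and at $q'$, were disjoint, then each of
these points would lie in the dead branch at the other. This is excluded
by Proposition~\ref{nomutual}. By the Helly property of trees and
compactness, $O(T_1,T_2)$ is non-empty.

By Proposition~\ref{catch}, at most two branches at any point are not
dead. So the tree $O(T_1,T_2)\cap T_1$ has no point of valence larger
than~$2$. Finally, a dead branch of $T_2'$ at a point of $T_1'$ either
misses $T_2$ or meets it in a dead branch at the same point. This gives
the last assertion.\epr

Let $U,O$ be non-empty compact subtrees of a tree, whose intersection is
an arc, a point, or empty. If they meet, let $I(U,O)=U\cap O$, and let
$\ell(U,O)$ be \emph{minus} its length. If they are disjoint, let $I(U,O)$
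be the shortest arc joining them, and let $\ell(U,O)$ be its length.

\begin{lem}\label{signed}
Consider two such pairs with $U'\subset U$ and $O'\subset O$, and denote
the corresponding data by $I',\ell'$ and $I,\ell$. Then $\ell\leq\ell'$,
and the midpoints of $I$ and $I'$ are at distance at most
$(\ell'-\ell)/2$. If $\ell'\leq0$ then $I'\subset I$, and if $\ell>0$ then
$I\subset I'$.
\end{lem}

\bpr The two inclusions are clear, and in these cases they imply the rest.
If $\ell\leq0<\ell'$, then $I'$ runs from $U$ to $O$ inside the tree
$U\cup O$, so it meets $I=U\cap O$. The midpoints are then at distance at
most $(|\ell|+\ell')/2$.\epr

For $0\leq v\leq2u$, define
$$U_x(v)=T_x(2u-v),\qquad O_x(v)=O\big(T_x(2u+v),\,T_x(8u-v)\big).$$
By Lemma~\ref{core}, we can form $I_x(v)=I(U_x(v),O_x(v))$ and
$\ell_x(v)=\ell(U_x(v),O_x(v))$. Both trees shrink as $v$ increases. So
$\ell_x$ is a non-decreasing function, with values in $[-20u,20u]$.

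Let $y$ be another point with $|y|\geq s+2R$, at distance $d\leq u/2$ from
$x$. For $v\in[u/2,3u/2]$, the inclusions between balls and
Lemma~\ref{core} give
\begin{equation}\label{sandwich}
\begin{array}{l}
U_x(v+d)\subset U_y(v)\subset U_x(v-d),\\
O_x(v+d)\subset O_y(v)\subset O_x(v-d).
\end{array}
\end{equation}
All these sets lie in the single tree $T_x(10u)$.

\subsection{A random contraction}

\begin{prop}\label{step}
There is a constant $C_1$, depending only on $\eps$, with the following
property. For every finite $F\subset X$ and every $R>0$, there are a
random map $\Phi:F\to X$ and events $E_{x,y}$ such that for all $x,y\in
F$,
\begin{itemize}
\item[(i)] $d(x,\Phi(x))\leq4R$;
\item[(ii)] $\PP(E_{x,y})\leq C_1d(x,y)/R$;
\item[(iii)] $\EE\big[d(\Phi(x),\Phi(y))\,1_{E_{x,y}^c}\big]\leq
d(x,y)/4$.
\end{itemize}
\end{prop}

\bpr Put $u=\eps R/20$ and $h=u/50$. Choose independently and uniformly
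$$a\in[0,R],\qquad v\in[u/2,3u/2],\qquad\lambda\in[h,2h].$$
For $x\in F$, let $s(x)$ be the element of $a+R\Z$ such that
$2R\leq|x|-s(x)<3R$.

For each sphere $Y$ with radius in $a+R\Z$, take an independent Poisson
process on $Y\times\R_+$, whose intensity is length times Lebesgue
measure. For an arc $I\subset Y$ of positive length, let $m(I)\in I$ be
the position of the lowest point of the process in $I\times\R_+$. Denoting
length by $|\cdot|$, we have
\begin{equation}\label{poisson}
\PP(m(I)\neq m(I'))\leq\frac{|I\vartriangle I'|}{|I\cup I'|}.
\end{equation}

If $s(x)\leq0$, set $\Phi(x)=o$. Otherwise construct $I_x(v)$ in the
sphere of radius $s(x)$, and set\footnote{There is no measurability issue.
As $F$ is finite, one may take $a,v,\lambda$ on fine finite grids. One may
also cut the arcs $I_x(v)$ into finitely many common pieces and replace
$m(I_x(v))$ by the midpoint of its piece. Then $\Phi$ takes finitely many
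values, and the estimates below change by a factor arbitrarily close
to~$1$.}
$$\Phi(x)=\begin{cases}
\text{the midpoint of $I_x(v)$}&\text{if $|\ell_x(v)|\leq\lambda$,}\\
m(I_x(v))&\text{if $|\ell_x(v)|>\lambda$.}
\end{cases}$$
As $I_x(v)\subset T_x(8u)$, we have $d(x,\Phi(x))\leq3R+8u$. This proves
(i).

Fix $x,y\in F$ at distance $d$. If $d>u/2$, let $E_{x,y}$ be the whole
probability space. Assume now that $d\leq u/2$. The event $s(x)\neq s(y)$
has probability at most $d/R$, and we include it in $E_{x,y}$. If
$s(x)=s(y)\leq0$, then $\Phi(x)=\Phi(y)$. So we condition on a value of
$a$ such that $s(x)=s(y)>0$.

Every non-decreasing function $g$ on $[0,2u]$ satisfies
\begin{equation}\label{average}
\EE[g(v+d)-g(v-d)]\leq\frac{2d}{u}\,\big(g(2u)-g(0)\big).
\end{equation}
So $\Delta=\ell_x(v+d)-\ell_x(v-d)$ has expectation at most $80d$. By
(\ref{sandwich}) and Lemma~\ref{signed}, both $\ell_x(v)$ and $\ell_y(v)$
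lie in $[\ell_x(v-d),\ell_x(v+d)]$, and the midpoints of $I_x(v)$ and
$I_y(v)$ are at distance at most $\Delta$. We add to $E_{x,y}$ the
following three events.
\begin{itemize}
\item $\Delta\geq h$.
\item Exactly one of $|\ell_x(v)|$ and $|\ell_y(v)|$ exceeds $\lambda$.
\item $\Delta<h$, both numbers exceed $\lambda$, and $\Phi(x)\neq\Phi(y)$.
\end{itemize}
Each has probability at most $\EE[\Delta]/h$. This is clear for the first
two. In the third, $|\ell_x(v)|>h>\Delta$, so $\ell_x(v-d)$ and
$\ell_x(v+d)$ have the same sign. By Lemma~\ref{signed}, $I_x(v)$ and
$I_y(v)$ both lie between two nested arcs whose lengths differ by
$\Delta$, and (\ref{poisson}) applies. Altogether, $\PP(E_{x,y})\leq
d/R+240d/h$, which proves (ii).

Outside $E_{x,y}$, either $\Phi(x)=\Phi(y)$, or both images are midpoints
and $\Delta<h$. In the second case $|\ell_x(v)|\leq2h$, so $\ell_x(v\pm
d)\in[-3h,3h]$. Let $g$ be the function $\ell_x$ truncated to take values
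in $[-3h,3h]$. Then
$$d(\Phi(x),\Phi(y))\leq\Delta=g(v+d)-g(v-d).$$
By (\ref{average}), the expectation in (iii) is at most
$12dh/u<d/4$.\epr

\subsection{Iterating over all scales}

\noindent{\bf Proof of Theorem~\ref{main}.} Let $F$ be finite and $R>0$.
Let $\kappa_0$ be the inclusion of $F$ in $X$. Given $\kappa_j$, apply
Proposition~\ref{step} to the set $\kappa_j(F)$ at scale $2^{-j}R$, and
let $\kappa_{j+1}$ be the composition of $\kappa_j$ with the resulting
map. By (i), the maps $\kappa_j$ converge to a map $\kappa$ with
$d(x,\kappa(x))\leq8R$. So the fibers of $\kappa$ have diameter at most
$16R$.

Fix $x,y\in F$. Call step $j$ \emph{exceptional} if the event
$E_{\kappa_j(x),\kappa_j(y)}$ occurs at that step. Let
$d_j=d(\kappa_j(x),\kappa_j(y))$ if none of the steps $0,\dots,j-1$ is
exceptional, and $d_j=0$ otherwise. By (iii), $\EE[d_j]\leq4^{-j}d(x,y)$.
In particular $d_j\to0$ almost surely. So, almost surely,
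$\kappa(x)=\kappa(y)$ unless some step is exceptional. By (ii), the latter
has probability at most
$$\sum_{j\geq0}\frac{C_1\EE[d_j]}{2^{-j}R}\leq\frac{2C_1d(x,y)}{R}.$$
Hence $X$ is $32C_1$-decomposable.\epr

\section{Application to Property~A, compression and
distortion}\label{appsection}

The passage from random partitions to Property~A is a general averaging
argument, which we include for completeness.

\begin{prop}\label{equiv}
Let $V$ be a metric space whose balls are finite.
\begin{itemize}
\item[(i)] If $V$ is $C$-decomposable, then it has Property $A(J,p)$ for
every $1\leq p<\infty$, with $J(t)=ct$ and $c$ depending only on $C$.
Moreover, for each $R>0$, each finite $F\subset V$ has a random partition
into sets of diameter at most $R$ such that every ball $B(x,cR)$ of $F$
lies in a single set with probability at least $1/2$.
\item[(ii)] If $V$ has Property $A(J,p)$ for some $p$ and some linear $J$,
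then it satisfies Definition~\ref{decdef} for some $C$ and all $R\geq2$.
\end{itemize}
\end{prop}

\bpr (i) Fix a finite $F\subset V$ and $r>0$. Take a random partition at
scale $r$, and let $\kappa$ send each of its sets to one of its points.
For $Q\subset F$, put $g_Q(x)=\PP(\kappa(x)\in Q)$. This function is
$(C/r)$-Lipschitz and vanishes outside the $r$-neighborhood of $Q$.

Now let $\mathcal Q$ be an independent random partition at scale $8Cr$,
and let $\mathcal Q(x)$ be its set containing $x$. As $d(x,\kappa(x))\leq
r$, we have $\EE[1-g_{\mathcal Q(x)}(x)]\leq1/8$. So $g_{\mathcal
Q(x)}(x)\geq3/4$ with probability at least $1/2$. The sets $\{g_Q>1/2\}$,
$Q\in\mathcal Q$, are disjoint and have diameter at most $(8C+2)r$. With
probability at least $1/2$, one of them contains the ball of $F$ with
center $x$ and radius $r/(5C)$. Adding singletons, we obtain the required
partition.

Choose a point $z$ in each $Q\in\mathcal Q$ and put
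$f_z=\max(g_Q-1/2,0)$. Put $f_z=0$ if $z$ is not a chosen point. Define
$$\psi_x(z)=\frac{r}{2C}\big(\EE[f_z(x)^p]\big)^{1/p}.$$
For each $x$, at most one of the numbers $f_z(x)$ is non-zero. So
Minkowski's inequality gives
$$\|\psi_x-\psi_y\|_p\leq\frac{r}{2C}
\Big(\EE\sum_z|f_z(x)-f_z(y)|^p\Big)^{1/p}\leq d(x,y).$$
Moreover $\|\psi_x\|_p\geq r/(16C)$, and $\psi_x$ is supported in
$B(x,(8C+1)r)$. Take $r=n/(8C+1)$, let $F$ exhaust $V$, and pass to a
pointwise limit.

(ii) The probabilities $\mu_x=|\psi_{n,x}|^p/\|\psi_{n,x}\|_p^p$ satisfy
$\|\mu_x-\mu_y\|_1\leq C'd(x,y)/n$. Let $(\tau_z)_{z\in V}$ be independent
exponential variables, and let $\kappa(x)$ be the point $z$ minimizing
$\tau_z/\mu_x(z)$. Then $d(x,\kappa(x))\leq n$ and
$\PP(\kappa(x)\neq\kappa(y))\leq\|\mu_x-\mu_y\|_1$. Take the fibers of
$\kappa$, with $n=[R/2]$.\epr

\noindent{\bf Proof of Corollary~\ref{corA}.} For subsets of $X$, combine
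Theorem~\ref{main} and Proposition~\ref{equiv}. If $G$ acts geometrically,
an orbit map is a Lipschitz quasi-isometry. Pulling back partitions at
large scales, and using singletons at bounded scales, we see that $G$ is
decomposable too.\epr

\noindent{\bf Proof of Corollary~\ref{corcomp}.} By
\cite[Proposition~4.3]{T1}, Property $A(J,p)$ yields a Lipschitz map into
$L^p$ with compression $\succeq f$ as soon as
$\int_1^\infty(f(t)/J(t))^p\,dt/t<\infty$. This proves the first assertion
for $p\geq2$. For $p<2$, use that $L^2$ embeds isometrically into $L^p$.

If $G$ is not virtually abelian, it is not amenable \cite{AB}. So it
contains a bi-Lipschitz copy of the infinite binary tree \cite{BS}. For
$p>1$, the compression of any Lipschitz map from this tree to $L^p$
satisfies $(C_q)$, by Tessera's refinement \cite{T2} of Bourgain's theorem
\cite{Bou}.\epr

\noindent{\bf Proof of Corollary~\ref{cordist}.} The partitions in
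Proposition~\ref{equiv}(i) are known as \emph{padded} partitions. Their
existence at all scales, with a uniform constant, implies Markov type~$2$
\cite{DLP} and the bound $c_p(F)\leq C(\log|F|)^{1/p}$ for $p\geq2$
\cite{KLMN}. The bound in terms of the diameter follows from the linear
profile, by \cite[Proposition~4.5]{T1}. For $p<2$, use again the embedding
of $L^2$ into $L^p$.\epr

\section{A complex with infinitely many angles}\label{exsection}

We now prove Theorem~\ref{example}. The Euclidean cone over a graph with
large girth and many cycles has no good random partitions, but its
geometry is very complicated at the apex. For suitable graphs, we spread
this singularity over many simple ones. Fix an integer $g\geq3$ and put
$\alpha=\pi/g$.

\subsection{Doubling graphs}

Let $\Gamma$ be a finite connected graph with girth at least $4g$, whose
vertices have degree $2$ or $3$. Call an edge \emph{free} if both its
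endpoints have degree~$2$. Let $A$ be a non-empty union of free closed
edges, at pairwise combinatorial distance at least $4g$. The \emph{double}
of $\Gamma$ along $A$ consists of two copies of $\Gamma$ glued along $A$.
It again has degrees $2$ and $3$ and girth at least $4g$.

\begin{lem}\label{graph}
Starting from a cycle of length $4g$, finitely many doublings produce a
graph $\Gamma_g=(V,E)$ with $|E|-|V|\geq|E|/12$.
\end{lem}

\bpr Let $n_3$ be the number of vertices of degree~$3$. As long as at
least half of the edges are free, take $A$ maximal. It then has at least
$c_g|E|$ edges, where $c_g>0$ depends only on $g$. The double has at most
$2|E|$ edges and at least $2n_3+2c_g|E|$ vertices of degree~$3$. So
$n_3/|E|$ increases by at least $c_g$, and the process must stop. At that
point $3n_3\geq|E|/2$, while $|E|-|V|=n_3/2$.\epr

\subsection{Doubling complexes}

\begin{defn}
A \emph{model} of $\Gamma$ is a CAT(0) space $Z$, glued from finitely many
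convex Euclidean polygons, possibly unbounded, with the following
properties.
\begin{itemize}
\item[(i)] Every link of $Z$ is a union of at most six arcs of length at
most $\pi$.
\item[(ii)] For each edge $e$ of $\Gamma$, $Z$ contains a convex planar
region $Z_e$, bounded by a segment and two half-lines diverging at angle
$\alpha$. The half-lines are labelled by the endpoints of $e$. Those with
label $v$ are identified to a single ray $R_v$, and there are no other
identifications between the regions. The rest of $Z$ is a compact set
attached along the segments.
\end{itemize}
\end{defn}

The Euclidean cone of angle $4\pi$ is a model of the cycle of length $4g$.

\begin{lem}\label{model}
If $\Gamma$ has a model, then so does its double along $A$.
\end{lem}

\bpr For $k\geq1$, put $\phi_k=\min\{(k+1)\alpha/2,\,(\pi+\alpha)/2\}$.
Define $r_1=1$, and then $r_{k+1}$ by the following condition. In the
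Euclidean triangle with sides $r_k$ and $r_{k+1}$ enclosing the angle
$\alpha$, the exterior angle at the end of the second side is
$\phi_{k+1}$. The exterior angle at the end of the first side is then
$\pi+\alpha-\phi_{k+1}$. Note that $r_k$ is constant for $k\geq g-1$.

Let $Z$ be a model of $\Gamma$, and let $t$ be large. For each vertex $v$
at distance $k\geq1$ from $A$, let $p_v$ be the point of $R_v$ at distance
$tr_k$ from its origin. We cut the regions $Z_e$ as follows.
\begin{itemize}
\item If $e=vw$ is disjoint from $A$, cut $Z_e$ along $[p_v,p_w]$.
\item If $e=av$ with $a\in A$ and $v\notin A$, cut $Z_e$ along the
half-line from $p_v$ parallel to $R_a$.
\end{itemize}
In both cases, call \emph{outer} the piece containing the unbounded part
of $R_v$. Let $K$ be the closure of the complement of the outer pieces. It
is connected.

We claim that $K$ is convex. It is enough to check local convexity
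\cite[II.4.14]{BH}, which is clear except at the points $p_v$. At $p_v$ it
holds provided that the angles of any two outer pieces add up to more than
$\pi$. As $t\to\infty$, the angle at $p_v$ of the outer piece of $Z_{vw}$
tends to
$$\phi_k,\qquad(\pi+\alpha)/2\qquad\text{or}\qquad\pi+\alpha-\phi_{k+1},$$
according to whether $w$ is at distance $k-1$, $k$ or $k+1$ from $A$.
These numbers are at least $(\pi+\alpha)/2$, except for $\phi_k$ when
$k<g$. If $k<g$, the assumptions on the girth and on $A$ show that exactly
one neighbor of $v$ is at distance $k-1$, and that the others are at
distance $k+1$. Since $\phi_k+\pi+\alpha-\phi_{k+1}\geq\pi+\alpha/2$, the
claim holds for large $t$.

Let $Z'$ consist of two copies of $Z$ glued along $K$. It is CAT(0) by
\cite[II.11.1]{BH}. The links change only on the boundary of $K$. There
the links of $Z$ consist of at most three arcs of length $\pi$, so those
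of $Z'$ are unions of at most six. This gives (i).

For (ii), each edge of $\Gamma$ outside $A$ contributes two copies of its
outer piece. Each edge $e$ of $A$ contributes $Z_e$, enlarged by the two
adjacent half-strips of $K$. This region is flat because $e$ is free.
Truncating all these regions far out, we see that $Z'$ is a model of the
double.\epr

\noindent{\bf Proof of Theorem~\ref{example}.} By Lemmas~\ref{graph}
and~\ref{model}, the graph $\Gamma_g=(V,E)$ has a model $Z$. Let $t$ be
large, and let $x_v$ be the point of $R_v$ at distance $t$ from its
origin. The segments $[x_v,x_w]$, for $vw\in E$, bound a compact subset
$Z_g$, which is convex by the argument above.

Far from its compact part, $Z$ is bi-Lipschitz equivalent, with constant
tending to~$1$, to the Euclidean cone over $\Gamma_g$ with edges of length
$\alpha$. So for large $t$,
$$d(x_v,x_w)\leq2\alpha t\ \text{ if $vw\in E$},\qquad
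d(x_v,x_w)>t/2\ \text{ if $d_{\Gamma_g}(v,w)\geq g$.}$$
Consider a partition of the points $x_v$ into sets of diameter at most
$t/2$. Each set lies in a ball of radius $g$ of $\Gamma_g$, which is a
tree. So the edges that are not cut form a forest, and at least
$|E|-|V|\geq|E|/12$ edges are cut. Hence a random partition as in
Definition~\ref{decdef}, with $R=t/2$, must satisfy $4\alpha C\geq1/12$,
that is,
\begin{equation}\label{lower}
C\geq\frac{g}{48\pi}.
\end{equation}

By property (i) of models, each point of $Z_g$ has a neighborhood covered
by six sets isometric to subsets of the plane. As $Z_g$ is compact, we can
rescale it by a large factor so that the same holds for every ball of
radius~$10$. Attach the rescaled $Z_g$, at one point, to the point $100g$
of a half-line. Do this for all $g\geq3$ and triangulate. We obtain a
CAT(0) $2$-complex $X$ in which balls of radius $10$ contain boundedly
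many $1$-separated points. Since $X$ is geodesic, it has bounded geometry.

The bound (\ref{lower}) is invariant under scaling. We take the scaling
factors to grow fast enough that, for large $g$, it persists up to a
factor $2$ when the points $x_v$ are moved to a given net. By
Proposition~\ref{equiv}(ii), no net of $X$ has linear profile. Finally,
$X$ has infinite Assouad--Nagata dimension, because spaces of finite
Assouad--Nagata dimension are decomposable \cite{NS}.\epr

\begin{rem}
In Lemma~\ref{model}, the new branching line meets the ray $R_v$ at the
angle $\alpha=\pi/g$, and $R_v$ may itself be a branching line from an
earlier doubling. Such almost parallel crossings are exactly what
(\ref{gap}) excludes in the proof of Proposition~\ref{nomutual}.
\end{rem}

\begin{thebibliography}{KLMN}
\footnotesize

\bibitem[AB]{AB} S. {\sc Adams}, W. {\sc Ballmann}.
{\em Amenable isometry groups of Hadamard spaces}. Math. Ann. {\bf 312},
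183--195, 1998.

\bibitem[Ba]{Ba} Y. {\sc Bartal}.
{\em Probabilistic approximation of metric spaces and its algorithmic
applications}. Proc. 37th IEEE Symposium on Foundations of Computer
Science, 184--193, 1996.

\bibitem[BS]{BS} I. {\sc Benjamini}, O. {\sc Schramm}.
{\em Every graph with a positive Cheeger constant contains a tree with a
positive Cheeger constant}. Geom. Funct. Anal. {\bf 7}, 403--419, 1997.

\bibitem[BCGO]{BCGO} M. {\sc Blufstein}, V. {\sc Chepoi}, H. {\sc Gui},
D. {\sc Osajda}. {\em Assouad--Nagata dimension of systolic complexes with
almost flat intervals}. arXiv:2611.05763, 2026.

\bibitem[Bou]{Bou} J. {\sc Bourgain}.
{\em The metrical interpretation of superreflexivity in Banach spaces}.
Israel J. Math. {\bf 56}, 222--230, 1986.

\bibitem[BH]{BH} M. {\sc Bridson}, A. {\sc Haefliger}.
{\em Metric spaces of non-positive curvature}. Springer, 1999.

\bibitem[CKR]{CKR} G. {\sc Calinescu}, H. {\sc Karloff}, Y. {\sc Rabani}.
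{\em Approximation algorithms for the 0-extension problem}. SIAM J.
Comput. {\bf 34}, 358--372, 2005.

\bibitem[CN]{CN} S. {\sc Campbell}, G. {\sc Niblo}.
{\em Hilbert space compression and exactness of discrete groups}.
J. Funct. Anal. {\bf 222}, 292--305, 2005.

\bibitem[DLP]{DLP} J. {\sc Ding}, J.R. {\sc Lee}, Y. {\sc Peres}.
{\em Markov type and threshold embeddings}. Geom. Funct. Anal. {\bf 23},
1207--1229, 2013.

\bibitem[FP]{FP} K. {\sc Fujiwara}, P. {\sc Papasoglu}.
{\em Asymptotic dimension of planes and planar graphs}. Trans. Amer. Math.
Soc. {\bf 374}, 8887--8901, 2021.

\bibitem[GK]{GK} E. {\sc Guentner}, J. {\sc Kaminker}.
{\em Exactness and uniform embeddability of discrete groups}. J. London
Math. Soc. {\bf 70}, 703--718, 2004.

\bibitem[HO]{HO} N. {\sc Hoda}, D. {\sc Osajda}.
{\em Two-dimensional systolic complexes satisfy property~A}.
arXiv:1711.09656, 2017.

\bibitem[Iso]{Iso} {\em Linear isoperimetric inequalities in cocompact
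Hadamard spaces}. Preprint, arXiv:2612.22848, 2026.

\bibitem[JL]{JL} M. {\sc J{\o}rgensen}, U. {\sc Lang}.
{\em Geodesic spaces of low Nagata dimension}. Ann. Fenn. Math. {\bf 47},
83--88, 2022.

\bibitem[KLMN]{KLMN} R. {\sc Krauthgamer}, J.R. {\sc Lee},
M. {\sc Mendel}, A. {\sc Naor}. {\em Measured descent: a new embedding
method for finite metrics}. Geom. Funct. Anal. {\bf 15}, 839--858, 2005.

\bibitem[LS]{LS} U. {\sc Lang}, T. {\sc Schlichenmaier}.
{\em Nagata dimension, quasisymmetric embeddings, and Lipschitz
extensions}. Int. Math. Res. Not. {\bf 58}, 3625--3655, 2005.

\bibitem[NS]{NS} A. {\sc Naor}, L. {\sc Silberman}.
{\em Poincar\'e inequalities, embeddings, and wild groups}. Compos. Math.
{\bf 147}, 1546--1572, 2011.

\bibitem[T1]{T1} R. {\sc Tessera}.
{\em Quantitative property~A, Poincar\'e inequalities, $L^p$-compression
and $L^p$-distortion for metric measure spaces}. Geom. Dedicata {\bf 136},
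203--220, 2008. (Numbering as in the 2007 arXiv version.)

\bibitem[T2]{T2} R. {\sc Tessera}.
{\em Asymptotic isoperimetry on groups and uniform embeddings into Banach
spaces}. Comment. Math. Helv. {\bf 86}, 499--535, 2011.

\bibitem[Yu]{Yu} G. {\sc Yu}.
{\em The coarse Baum--Connes conjecture for spaces which admit a uniform
embedding into Hilbert space}. Invent. Math. {\bf 139}, 201--240, 2000.

\end{thebibliography}
\end{document}
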